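\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Degenerate bifurcation of rotating vortex patches]{Degenerate bifurcation of doubly-connected rotating vortex patches: a complete local classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

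\begin{document}

\begin{abstract}
We determine all uniformly rotating vortex patches of the 2-D Euler equations that are close to an annulus $\{b<|z|<1\}$ and have angular velocity close to the degenerate value $(1-b^2)/4$. For every $b\in(0,1)$ the non-annular ones lie, up to rotation, on a single transcritical curve of two-fold patches. This settles the problem of Hmidi and Mateu for all exceptional radii $b_{2p}$. Existence was known for $p=2,3,4$ by work of Wang, Xu and Zhou, whose conjecture on the resonant term we also prove. We then describe the whole bifurcation diagram as $b$ crosses any radius at which a second mode degenerates. No symmetry is assumed. Every solution turns out to have an axis of symmetry, but some have no rotational symmetry.

\smallskip
\noindent{\bf Keywords:} Rotating vortex patch; Degenerate bifurcation; Mode interaction; Confocal ellipses
\end{abstract}

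\maketitle

\section{Introduction}\label{S:Intro}

We study the incompressible Euler equations in the plane $\R^2=\C$, written for the vorticity:
\[
\p_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}\omega .
\]
Bounded, compactly supported data generate a unique global weak solution \cite{Yud}. If the datum is the characteristic function of a bounded domain $D$, the solution is the characteristic function of a moving domain $D(t)$, called a vortex patch, and $C^{1,\alpha}$ regularity of the boundary persists \cite{Che,BC}. The patch is \emph{uniformly rotating}, or a \emph{V-state}, if $D(t)=e^{i\Omega t}D$. Put
\begin{equation}\label{E:U}
\lambda=1-2\Omega,\qquad U_D(z)=\frac2\pi\int_D\log|z-\zeta|\,dA(\zeta),\qquad U=U_D-(1-\lambda)|z|^2 .
\end{equation}
Then $U/4$ is the stream function in the rotating frame, and $D$ is a V-state exactly when $U$ is constant on each component of $\p D$.

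Discs and Kirchhoff ellipses are the classical examples. Branches of $m$-fold V-states bifurcate from the disc \cite{Bur,HMV13} and have been continued globally \cite{HMW}. Further branches bifurcate from the ellipses \cite{HMK,CCG}. Rigidity of V-states near the disc is studied in \cite{Hu}.

In the doubly-connected case $D=D_1\setminus\overline{D_2}$, the trivial solutions are the annuli $A_b=\{b<|z|<1\}$. After a dilation, we describe the curves $\Gamma_j=\p D_j$ by their exterior conformal mappings
\begin{equation}\label{E:phi}
\phi_1(w)=w+wv_1(w),\quad \phi_2(w)=bw+b^{-1}wv_2(w),\quad v_j=\sum_{k\ge1}v_{j,k}w^{-k},\quad w\in\T .
\end{equation}
Fix $\alpha\in(0,1)$ and let $\mathbf X$ be the real Banach space of all such pairs $v=(v_1,v_2)$ of class $C^{1,\alpha}(\T)$, with \emph{complex} coefficients. We write $D(b,v)$ for the domain given by \eqref{E:phi}, and set
\[
\Omega_0=\Omega_0(b)=\frac{1-b^2}4,\qquad \mu=\lambda-\frac{1+b^2}2=2(\Omega_0-\Omega),\qquad \delta_k=\frac k2(1-b^2)-1 .
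\]
The $k$-th Fourier mode of the problem linearized at $A_b$ is singular when $k^2\mu^2=\delta_k^2-b^{2k}$. If $\mu=0$ is a root, it is a double root, and the transversality condition of Crandall and Rabinowitz \cite{CR} fails. This happens for $k=2$ and every $b$. It happens for $k=n\ge3$ when $b=b_n$, the unique root in $(0,1)$ of
\begin{equation}\label{E:bn}
b^n=\frac n2(1-b^2)-1 .
\end{equation}
The following results are known. All of them concern patches with a prescribed rotational symmetry and an axis of symmetry.
\begin{enumerate}
\item {\bf Simple eigenvalues.} For $n\ge3$ and $b<b_n$, two curves of $n$-fold V-states bifurcate from $A_b$ (de la Hoz, Hmidi, Mateu and Verdera \cite{HHMV}). They merge into a small loop when $b$ is close to $b_n$ (Hmidi and Renault \cite{HR}).
\item {\bf One degenerate mode.} Hmidi and Mateu \cite{HM} proved that no $n$-fold V-states bifurcate from $A_{b_n}$ at $\Omega_0$. They also found a transcritical curve of two-fold V-states at $\Omega_0$ for $b\notin\{b_{2p}:p\ge2\}$, and left the radii $b_{2p}$ as an open problem.
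\item {\bf Two degenerate modes.} Wang, Xu and Zhou \cite{WXZ} obtained two-fold V-states at $b_{2p}$ for $p=2,3,4$. They expand the bifurcation equation to order $p+1$, and they conjectured the form of this expansion for general $p$.
\end{enumerate}

Our first result covers every radius and includes uniqueness, with no symmetry assumption.

\begin{theorem}\label{T:main}
Let $0<b<1$. There is a real-analytic curve $t\mapsto(\Omega(t),v(t))\in\R\times\mathbf X$, $|t|<t_0$, of two-fold V-states, symmetric in both coordinate axes, such that
\[
\Omega(t)=\Omega_0(1-t)+O(t^2),\qquad \phi_1=w+bt\overline w+O(t^2),\qquad \phi_2=bw+t\overline w+O(t^2).
\]
Every V-state $D(b,v)$ with $v\neq0$ and $(\Omega,v)$ close to $(\Omega_0,0)$ in $\R\times\mathbf X$ is a rotation of a patch on this curve. In particular, the bifurcation is transcritical. If $b=b_{2p}$ with $p\ge2$, then
\begin{equation}\label{E:res-mode}
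\big(v_{1,2p}(t),v_{2,2p}(t)\big)=\frac{(bt)^p}{2+pb^{2-2p}}\,(1,-1)+O(t^{p+1}).
\end{equation}
\end{theorem}

The neighbourhood in Theorem \ref{T:main} must shrink as $b$ increases to $b_n$. The next theorem lists all solutions in a neighbourhood of fixed size.

\begin{theorem}\label{T:unfold}
Let $n\ge3$. The point $(b,\Omega,v)=(b_n,\Omega_0(b_n),0)$ has a neighbourhood $\mathcal U$ in $(0,1)\times\R\times\mathbf X$ in which every V-state has an axis of symmetry. For fixed $b$ close to $b_n$, the V-states in $\mathcal U$ with $v\ne0$ are, up to rotation, exactly the following.
\begin{enumerate}
\item If $b\ge b_n$: two arcs of two-fold patches, running from $(A_b,\Omega_0(b))$ to $\p\mathcal U$.
\item If $b<b_n$ and $n$ is odd: two such arcs, the loop of $n$-fold patches, and four arcs that each join a two-fold arc to the loop. The patches in the interior of these four arcs have no non-trivial rotational symmetry.
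\item If $b<b_n$ and $n$ is even: the loop of $n$-fold patches and four arcs of two-fold patches. Two of the arcs start at $(A_b,\Omega_0(b))$ and end on the loop. The other two run from the loop to $\p\mathcal U$.
\end{enumerate}
\end{theorem}

For $b=b_{2p}$, let $\mathcal R_p(\mu,t)$ be the resonant component of the bifurcation function of \cite{WXZ}. It is written $Q_2F_2(\lambda,t;0)$ there and is defined in \eqref{E:Rp} below. The conjecture in \cite[Section 3.1]{WXZ} is that its Taylor expansion up to order $p+1$ consists of one non-zero term, a multiple of $\mu^2t^{p-1}$.

\begin{theorem}\label{T:conj}
For every $p\ge2$ and $b=b_{2p}$,
\[
\mathcal R_p(\mu,t)=-2\sqrt2\,p\,b^{p-2}\mu^2t^{p-1}+O\big(|t|^{p-1}(|\mu|+|t|)^3\big).
\]
\end{theorem}

\begin{remark}
For $p=2,3,4$ the coefficient is $-4\sqrt2$, $-6\sqrt2\,b$, $-8\sqrt2\,b^2$, in agreement with \cite{WXZ}. The other open case listed there, $\Omega=(1-b^2)/2$, where the linearization is not Fredholm, is not treated here.
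\end{remark}

We start from the conformal formulation and the Lyapunov--Schmidt reduction of \cite{HM,WXZ}, and add two ingredients. First, the reduced equations are equivalent to the vanishing of the gradient of an $O(2)$-invariant function. As in the general theory of mode interactions \cite{GSS}, this leaves only three scalar functions to be found. Second, the two-fold kernel is tangent to a family of confocal elliptical rings. These rings are not V-states \cite{PF,HMV15}, but they solve every Fourier mode of the equation except the second. Expanding around them, instead of around the annulus, gives the resonant terms for all $n$ at once. The use of elliptic coordinates to decouple Fourier modes goes back to Love \cite{Love}; see \cite{DL} for nested ellipses.

Section \ref{S:Pre} sets up the reduction. In Section \ref{S:Scheme} we state the expansion of the reduced equations and deduce Theorems \ref{T:main} and \ref{T:unfold} from it. Its non-resonant terms are computed in Section \ref{S:Second}. Section \ref{S:Higher} treats the resonant term and contains the proof of Theorem \ref{T:conj}.

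\section{Set-up}\label{S:Pre}

Throughout, $w=e^{i\theta}$, $d=1-b^2$, $(r_1,r_2)=(1,b)$ and $(\epsilon_1,\epsilon_2)=(1,-1)$. Thus $\phi_j=r_jw+r_j^{-1}wv_j$. We write $\hat v_k=(v_{1,k},v_{2,k})^t$, and likewise for other pairs of Fourier series.

\subsection{Conformal mappings and regularity}
Define $F=(F_1,F_2)$ by
\begin{equation}\label{E:F}
U(\phi_j(w))=\mathrm{const}+2\Re F_j(w),\qquad F_j=\sum_{k\ge1}F_{j,k}w^{-k}.
\end{equation}
The V-states are the zeros of $F$. Rotating $D$ through an angle $\vartheta$ multiplies $\hat v_k$ and $\hat F_k$ by $e^{ik\vartheta}$. Reflecting $D$ in the real axis conjugates them. The next lemma is essentially \cite[Lemma 2.1]{WXZ}; we give a direct proof.

\begin{lemma}
$F(b,\lambda,v)$ is real-analytic near $v=0$, with values in $\mathbf X$.
\end{lemma}

\begin{proof}
By the Cauchy--Pompeiu formula,
\begin{equation}\label{E:G}
\tfrac12\p_\theta(U\circ\phi_j)=\Im\big\{\big((1-\lambda)\overline{\phi_j}+I_{1j}-I_{2j}\big)w\phi_j'\big\},
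\end{equation}
where
\[
I_{lj}(w)=\frac1{2\pi i}\int_\T\frac{\overline{\phi_j(w)}-\overline{\phi_l(\tau)}}{\phi_j(w)-\phi_l(\tau)}\,\phi_l'(\tau)\,d\tau .
\]
If $l=j$, divide the numerator and the denominator by $w-\tau$. The divided difference is a bounded linear map from $C^{1,\alpha}(\T)$ to $C^\alpha(\T^2)$. So in all cases the fraction is a quotient of two elements of the Banach algebra $C^\alpha(\T^2)$ that depend analytically on $(b,v)$, and the denominator does not vanish. Hence \eqref{E:G} is analytic with values in $C^\alpha(\T)$. Integrate in $\theta$ and project onto negative frequencies; this projection is bounded on H\"older spaces.
\end{proof}

\subsection{Linearization on the annulus}
Inside $D_j$ we have $U_{D_j}=|z|^2-2\Re P_j(z)+\mathrm{const}$, where $P_j'$ is the Cauchy integral of $\bar z$ over $\Gamma_j$. If $v_j$ is a trigonometric polynomial, then $P_j=\sum_{k\ge1}\ell_{j,k}z^k/k$ is a polynomial. Outside $D_2$ we use the multipole expansion, with moments $m_k$. The coefficients are
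\begin{equation}\label{E:moments}
\ell_{j,k}=\frac1{2\pi i}\int_{\Gamma_j}\bar z z^{-k}\,dz,\qquad m_k=\frac1{2\pi i}\int_{\Gamma_2}\bar zz^k\,dz .
\end{equation}
Up to additive constants,
\begin{equation}\label{E:UG}
\begin{aligned}
U&=\lambda|z|^2-2\Re\Big[P_1(z)+m_0\log z-\sum_{k\ge1}\frac{m_k}{kz^k}\Big]&&\text{on }\Gamma_1,\\
U&=(\lambda-1)|z|^2-2\Re\big[P_1(z)-P_2(z)\big]&&\text{on }\Gamma_2 .
\end{aligned}
\end{equation}
To first order in $v$ we have $m_0=b^2$, and $\ell_{j,k}=r_j^{-k}\overline{v_{j,k}}$, $m_k=b^kv_{2,k}$ for $k\ge1$. This gives the multipliers of \cite{HHMV}:
\begin{equation}\label{E:N}
k\hat F_k=N_k\hat v_k+O(\|v\|^2),\qquad N_k=\begin{pmatrix}\delta_k+k\mu&b^k\\-b^k&-\delta_k+k\mu\end{pmatrix}.
\end{equation}
At $\mu=0$ the linearization is a compact perturbation of $\operatorname{diag}(d/2,-d/2)$, so it is Fredholm of index zero. There $N_k$ is singular if and only if $(1\pm b^k)/k=d/2$ for one of the signs. Both sequences $(1\pm b^k)/k$ are strictly decreasing. So the singular modes are $k=2$ and, if $b=b_n$, also $k=n$.

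\subsection{Lyapunov--Schmidt reduction}
Fix $n\ge3$, and write $n=2p$ when $n$ is even. Put $\beta=b-b_n$ and $B=b_n^n$. At $\mu=\beta=0$,
\begin{equation}\label{E:ident}
N_2=b^2\begin{pmatrix}-1&1\\-1&1\end{pmatrix},\quad N_n=B\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\quad 1+B=\frac{nd}2,\quad b^2+B=\frac{(n-2)d}2 .
\end{equation}
Let $\cM$ be the set of small $(\beta,\mu,v)$ that satisfy
\begin{equation}\label{E:LS}
\hat F_k=0\quad(k\neq2,n),\qquad F_{1,2}+F_{2,2}=0,\qquad F_{1,n}-F_{2,n}=0 .
\end{equation}
The linearization of \eqref{E:LS} is an isomorphism on $\{v_{2,2}=v_{2,n}=0\}$. By the implicit function theorem, $\cM$ is a real-analytic manifold with coordinates $(v_{2,2},v_{2,n},\mu,\beta)$, invariant under rotations and reflection. The nearby V-states are the common zeros on $\cM$ of
\[
f=F_{1,2}-F_{2,2},\qquad g=F_{1,n}+F_{2,n}.
\]
Let $\kappa=(\pi/|D_1|)^{1/2}$, so that $\kappa D_1$ has area $\pi$. As amplitudes we use
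\[
q=\frac1{|\kappa D_2|}\int_{\kappa D_2}z^2\,dA=v_{2,2}+O(\|v\|^2),\qquad s=-v_{2,n}.
\]
Then $(q,s,\mu,\beta)\in\C^2\times\R^2$ are coordinates on $\cM$. Rotations act by $(q,s)\mapsto(e^{2i\vartheta}q,e^{in\vartheta}s)$, and the reflection acts by conjugation. Set
\[
x=|q|^2,\qquad y=|s|^2,\qquad \rho=|q|+|s|+|\mu|,\qquad \rho_*=\rho+|\beta| .
\]
On $\cM$ we have $v=q(1,1)w^{-2}+s(1,-1)w^{-n}+O((|q|+|s|)\rho_*)$. By equivariance, the monomial $q^{a_1}\bar q^{a_2}s^{a_3}\bar s^{a_4}$ can occur in $\hat v_k$ only if $k=2(a_1-a_2)+n(a_3-a_4)$. In particular, the Taylor polynomials of $v$ are trigonometric polynomials.

Since $|D_j|/\pi=r_j^2-r_j^{-2}\sum(k-1)|v_{j,k}|^2$, the area ratio $\chi=|D_2|/|D_1|$ satisfies
\begin{equation}\label{E:chi}
\chi=b^2-(b^{-2}-b^2)\big(x+(n-1)y\big)+O(\rho^2\rho_*).
\end{equation}
Hence $(q,s,\lambda,\chi)$ are also coordinates on $\cM$. Define
\[
\cH(D)=\frac1{2\pi}\int_DU_D\,dA-\frac{1-\lambda}\pi\int_D|z|^2\,dA,\qquad W(q,s,\lambda,\chi)=\cH(\kappa D).
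\]
To a variation $\dot\phi_j$ of the boundary we attach the density of swept area
\begin{equation}\label{E:sigma}
\sigma_j=\Re\big(\overline{w\phi_j'}\,\dot\phi_j\big)=\Re\sum_{k\ge0}\sigma_{j,k}w^{-k}.
\end{equation}
The first variation of $\cH$ is $\frac1\pi\sum_j\epsilon_j\int_0^{2\pi}(U\circ\phi_j)\sigma_j\,d\theta$. Now move along $\cM$ with $\lambda,\chi$ fixed, and take for $\dot\phi_j$ the variation of $\kappa\phi_j$ divided by $\kappa$. Both areas $|\kappa D_j|$ are constant, so each $\sigma_j$ has mean zero. By \eqref{E:LS},
\begin{equation}\label{E:dW}
\dot W=\kappa^4\Re\Big[f\,\overline{(\sigma_{1,2}+\sigma_{2,2})}+g\,\overline{(\sigma_{1,n}-\sigma_{2,n})}\Big].
\end{equation}
In particular $W$ is analytic. At the origin $\hat\sigma_2=(\dot q,\dot q)^t$ and $\hat\sigma_n=(\dot s,-\dot s)^t$. Therefore
\begin{equation}\label{E:grad}
(\p_{\bar q}W,\p_{\bar s}W)=\big(\mathrm{Id}+O(\rho_*)\big)(f,g),
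\end{equation}
with an analytic real $4\times4$ matrix. So the V-states are the critical points of $W$ in $(q,s)$.

Put $Z=q^p\bar s$ for even $n$, $Z=q^n\bar s^2$ for odd $n$, and $X=\Re Z$. An analytic function invariant under rotations and reflection is a series in the terms $x^{a_1}y^{a_2}\Re Z^l$. Here $\Re Z^l$ is a polynomial in $X$ and $|Z|^2$ whose coefficients grow at most exponentially in $l$. Such a function is therefore analytic in $x,y,X$. We write $W=\cW(x,y,X,\lambda,\chi)$ and
\[
\cA=\p_x\cW,\qquad \cB=-\p_y\cW,\qquad \cK=\p_X\cW .
\]
Since $\chi$ is invariant too, we may and shall regard $\cA,\cB,\cK$ as real-valued analytic functions of $(x,y,X,\mu,\beta)$.

\section{The scheme and proof of the main results}\label{S:Scheme}

\subsection{The reduced equations}
By Section \ref{S:Pre}, the V-states are the solutions of
\begin{align}
q\cA+\tfrac p2\bar q^{\,p-1}s\,\cK&=0,& s\cB&=\tfrac12q^p\cK &&(n=2p),\label{E:even}\\
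q\cA+\tfrac n2\bar q^{\,n-1}s^2\cK&=0,& s\cB&=q^n\bar s\,\cK &&(n\text{ odd}).\label{E:odd}
\end{align}
The following expansions are proved in Sections \ref{S:Second} and \ref{S:Higher}.

\begin{proposition}\label{P:key}
Evaluate $b$, $d$ and $L=d^2/b^4$ at $b=b_n$. Then, on $\cM$,
\begin{align}
\cA&=\frac{2\mu^2}{b^2}-L\Big(\frac x2+c_1y\Big)+O(\rho^2\rho_*),\label{E:A}\\
\cB&=\frac{(n-2)d}{b}\beta+\frac{n\mu^2}{B}+L(x+c_2y)+O\big((\rho^2+|\beta|)\rho_*\big),\label{E:B}\\
\cK&=\begin{cases}-\frac1n(1+B^{-1})^2+O(\rho_*),&n\text{ odd},\\[1mm] 4b^{-2}\mu^2+c_3y+O(\rho^2\rho_*),&n\text{ even},\end{cases}\label{E:K}
\end{align}
with the positive constants
\[
c_1=1+\frac{(n-2)(1+b^2)}2,\quad c_2=\frac{n-1}2+\frac{(n-2)^4(1+2B)}{4n(1+2B-B^2)},\quad c_3=B-d+\frac{1+2B}{b^2B}.
\]
\end{proposition}

The three functions have separate roles. The zero set of $\cA$ is close to a cone, which produces the transcritical branch. The positivity of $\cB$ at $\beta=0$ makes $s$ a function of $q$. The sign of $\cK$ locks the relative phase of the two modes. For even $n$ and $\beta=0$, the quadratic parts of $\cA$ and $\cB$ agree with \cite[Proposition 4.2]{WXZ}. Their restrictions to a single mode go back to \cite{HM,HR}.

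\subsection{Proof of Theorem \ref{T:main}}
Suppose first that $b$ is none of the $b_n$. Then only the mode $2$ is singular, and the reduction has no variable $s$. By equivariance, $f$ is $q$ times a real analytic function of $(x,\mu)$. The formulas for $f$ in \eqref{E:lin} and \eqref{E:fx} below do not use \eqref{E:bn}. They show that for $q\ne0$ the equation is
\begin{equation}\label{E:cone}
\frac{2\mu^2}{b^2}-\frac L2|q|^2=O\big((|q|+|\mu|)^3\big).
\end{equation}

Now let $b=b_n$. Then $\cB\asymp\rho^2$ by \eqref{E:B}. If $q=0$, the second reduced equation gives $s=0$, so $v=0$. Otherwise rotate so that $q$ is real. For odd $n$ we get $|s|\cB\le C|q|^n|s|$, hence $s=0$. For even $n$, the amplitude $s=q^p\cK/(2\cB)$ is real and $O(|q|^p)$, by \eqref{E:K}. In both cases the first reduced equation gives \eqref{E:cone} again.

So for every $b$, a non-trivial solution with $q$ real has $\mu=\pm\frac d{2b}q+O(q^2)$. A rotation through $\pi/2$ changes the sign of $q$ and keeps $s$ real, so we may assume that the sign is $+$. Put $\mu=q\tilde\mu$, and put $s=q^p\tilde s$ if $b=b_{2p}$. Divide the first equation by $q^3$ and, if $b=b_{2p}$, the second by $q^{p+2}$. The resulting equations are analytic. At $q=0$ they read
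\[
\frac{2\tilde\mu^2}{b^2}=\frac L2,\qquad \Big(\frac{2p\tilde\mu^2}{b^{2p}}+L\Big)\tilde s=\frac{2\tilde\mu^2}{b^2},
\]
the second being present only for $b=b_{2p}$. The root $\tilde\mu=d/(2b)$, $\tilde s=(2+pb^{2-2p})^{-1}$ has an invertible triangular Jacobian, and all the solutions under consideration are close to it. The implicit function theorem gives existence and uniqueness of an analytic curve parametrized by $q=bt$. Its points are fixed by the reflection and by the rotation through $\pi$. Finally $\Omega=\Omega_0-\mu/2=\Omega_0(1-t)+O(t^2)$.

For $b=b_{2p}$ this gives the second component of \eqref{E:res-mode}. For the first, equivariance shows that $v_{1,n}=s(1+O(\rho))+q^p(c+O(\rho))$ for a constant $c$. By Proposition \ref{P:res} below, $c=0$. \qed

\subsection{Proof of Theorem \ref{T:unfold}}
Choose $\mathcal U$ so that $\mathcal U\cap\cM$ is the box $|q|,|s|<\varepsilon$, $|\mu|<C_0\varepsilon$, $|\beta|<\varepsilon^3$, with $C_0$ large and then $\varepsilon$ small.

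\smallskip
{\bf Step 1. The axis of symmetry.}
At a solution with $q\ne0$, the first reduced equation gives $\cA=O(\rho^3)$. By \eqref{E:A},
\begin{equation}\label{E:size}
\mu^2\asymp x+y\asymp\rho^2 .
\end{equation}
Hence $\cK\ne0$ by \eqref{E:K}, and $\cK\asymp\rho^2$ is positive if $n$ is even. Multiplying the second equation by $\bar s$ and taking imaginary parts, we get $\Im Z=0$.

It follows that every solution can be rotated so that $q$ and $s$ are real, and then it is symmetric in the real axis. This is clear if $qs=0$, so let $qs\neq0$. For even $n$, make $q>0$. For odd $n$, make $s>0$, so that $q^n$ is real. The rotations that fix $s$ multiply $q$ by arbitrary $n$-th roots of unity, and exactly one of them makes $q$ real. In both cases the normalized representative is unique.

\smallskip
{\bf Step 2. The loop and the cone.}
By \eqref{E:B} and the implicit function theorem, $\cB=u\cdot(\beta+\Theta)$, where $u>0$ is analytic and
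\[
\Theta=\Theta(x,y,X,\mu)=\frac b{(n-2)d}\Big(\frac{n\mu^2}B+L(x+c_2y)\Big)+O(\rho^3).
\]
Solutions with $q=0\ne s$ are $n$-fold symmetric and are given by $\beta+\Theta(0,s^2,0,\mu)=0$. There are none if $\beta\ge0$. If $\beta<0$, this equation defines a small closed curve in the $(s,\mu)$-plane, which is the loop of \cite{HR}.

For real $q\ne0$ and real $s$, let $\tilde\cA=0$ be the first reduced equation divided by $q$. Put $(q,s)=R(\cos\psi,\sin\psi)$ and $\mu=R\tilde\mu$. Then $\tilde\cA/R^2$ is analytic, and at $R=\beta=0$ it equals $2b^{-2}\tilde\mu^2-L(\frac12\cos^2\psi+c_1\sin^2\psi)$. In view of \eqref{E:size}, the equation has exactly two solutions $\mu=R\tilde\mu_\pm(R,\psi,\beta)$, with $\tilde\mu_\pm$ analytic and of opposite signs. We fix one of the two signs from now on. Then $\Theta=R^2\Theta_1(R,\psi,\beta)$ with $\Theta_1$ analytic and positive.

\smallskip
{\bf Step 3. Odd $n$.}
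The choice $s=0$, $q>0$ gives a two-fold arc. For $s>0$ the second equation is $\beta+\Theta-q^n\cK/u=0$, that is,
\[
\beta+R^2\big(\Theta_1+O(R)\big)=0,
\]
with an analytic error term. It has no root $R>0$ if $\beta\ge0$. If $\beta<0$, it has exactly one, simple, root $R(\psi)\asymp|\beta|^{1/2}$ for each $\psi\in[0,\pi]$. At $\psi=0,\pi$ this point lies, up to rotation, on the two-fold arc. At $\psi=\pi/2$ it lies on the loop. The two intervals in between give two arcs for each sign of $\mu$.

A rotation that preserves one of these patches fixes its centroid. The centroid is the origin, because it is conserved and $\Omega\neq0$. Since $qs\ne0$, the angle satisfies $e^{2i\vartheta}=e^{in\vartheta}=1$, so the rotation is trivial.

\smallskip
{\bf Step 4. Even $n$.}
Here $q>0$, and $\cK/(2u)=R^2K_1(R,\psi,\beta)$ with $K_1$ analytic and positive. The second equation therefore forces $s\ne0$, and it reads
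\[
\Phi:=\beta+\Theta-\frac{q^pR^2K_1}{s}=0 .
\]
For $s<0$ we have $\Phi=\beta+R^2\Theta_1+R^{p+1}K_1\cos^p\psi/|\sin\psi|$, which is strictly increasing in $R$. There is no root if $\beta\ge0$. If $\beta<0$, there is exactly one root $R(\psi)=O(|\beta|^{1/2})$ for each $\psi\in[-\pi/2,0)$. It lies on the loop at $\psi=-\pi/2$ and tends to $0$ as $\psi\to0$. This is an arc from the annulus to the loop.

For $s>0$ we fix $q\in(0,\varepsilon)$ and show that $\Phi$ is increasing in $s$. Proposition \ref{P:key} gives
\[
\p_s\tilde\cA=2s\,\p_y\cA+O(q^{p-2}R^2),\qquad \p_y\cA<0,\qquad \p_y\Theta\asymp1,\qquad \p_\mu\Theta/\p_\mu\tilde\cA\asymp1,
\]
and the last two quantities are positive. Since $d\mu/ds=-\p_s\tilde\cA/\p_\mu\tilde\cA$ and $\frac d{ds}(R^2K_1)=O(R)$, we obtain
\[
\frac{d\Phi}{ds}\ge c\Big(s+\frac{q^pR^2}{s^2}\Big)-C\Big(q^{p-2}R^2+\frac{q^pR}s\Big)
\]
with constants $c,C>0$. Let $\gamma\le1/2$ be a small constant. If $s<\gamma R$, then $q\ge R/2$ and the last bracket is at most $(4\gamma^2+\gamma)q^pR^2/s^2$. If $s\ge\gamma R$, it is at most $2R^2/\gamma\le 2Rs/\gamma^2$. Choosing $\gamma$ and then $\varepsilon$ small, we get $d\Phi/ds>0$.

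Moreover $\Phi\to-\infty$ as $s\to0^+$, and $\Phi\ge c\varepsilon^2-C\varepsilon^3>0$ at $s=\varepsilon$. So there is exactly one root $s(q)\in(0,\varepsilon)$, and it is analytic in $q\in(0,\varepsilon)$. Along this arc $\beta+\Theta>0$, and $s(\beta+\Theta)\to0$ as $q\to0$. If $\beta\ge0$, it follows that $s(q)\to0$, so the arc starts at the annulus. If $\beta<0$, then $s(q)$ stays away from $0$ as $q\to0$, so the arc starts at the point of the loop with $\psi=\pi/2$.

Taking both signs of $\mu$, we obtain the lists in the theorem. \qed

\section{Quadratic terms of $\cA$ and $\cB$}\label{S:Second}

\subsection{Confocal ellipses}
On the ellipse $z=\zeta+q/\zeta$, $|\zeta|=r$, one has $\bar z=\bar qz/r^2+(r^2-|q|^2/r^2)/\zeta$. The first term is holomorphic inside the ellipse. The second is holomorphic outside and vanishes at infinity. So, up to constants, the potential \eqref{E:U} of the enclosed domain is
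\begin{equation}\label{E:ell}
|z|^2-\Re\frac{\bar qz^2}{r^2}\ \ \text{inside},\qquad 2\Big(r^2-\frac{|q|^2}{r^2}\Big)\Re Y(z,q)\ \ \text{outside},
\end{equation}
where $Y(z,q)=\log\zeta+q/(2\zeta^2)$ and $\p_zY=1/\zeta$.

Let $E(q_1,q_2)\in\mathbf X$ be given by $v_j=q_jw^{-2}$, and let $E_q=E(q,q)$. The boundary of $E_q$ consists of the confocal ellipses $\phi_j(w)=J(r_jw)$, where $J(\zeta)=\zeta+q/\zeta$. By \eqref{E:ell},
\[
\p_zU\circ\phi_1=d(1+xb^{-2})\overline w+(\lambda-1)\overline{\phi_1},\qquad
\p_zU\circ\phi_2=db^{-2}\bar q\phi_2+(\lambda-1)\overline{\phi_2}.
\]
We rewrite this as
\begin{equation}\label{E:gradU}
\p_zU\circ\phi_j=\omega_j\overline{w\phi_j'}+\frac{2e_j\bar qw}{r_j},\qquad \omega_j=\frac{\epsilon_jd}2+\mu+\frac{xd}{b^{2j}},\qquad e_j=\mu+\frac{xd}{2b^{2j}} .
\end{equation}
Taking the tangential derivative of $U$ gives the exact formula
\begin{equation}\label{E:FE}
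F_j(E_q)=e_j\,q\,w^{-2}.
\end{equation}

\begin{lemma}\label{L:lin}
Let $\dot\phi_j=r_j^{-1}w\sum_{k\ge0}h_{j,k}w^{-k}$ be a variation of $E_q$, and define $\sigma_j$ by \eqref{E:sigma}. Then, for $k\ge1$,
\begin{equation}\label{E:linE}
k\hat{\dot F}_k=\left[N_k+kxd\begin{pmatrix}b^{-2}&0\\0&b^{-4}\end{pmatrix}\right]\hat\sigma_k-q^k\begin{pmatrix}1&-b^{-k}\\b^{-k}&-b^{-2k}\end{pmatrix}\overline{\hat\sigma_k}+k\begin{pmatrix}e_1S_{1,k}\\e_2S_{2,k}\end{pmatrix},
\end{equation}
where $S_{j,k}$ is real-bilinear in $q$ and $h$. For $k\ge3$,
\begin{equation}\label{E:tri}
\sigma_{j,k}=h_{j,k}-\bar qr_j^{-2}h_{j,k+2},\qquad S_{j,k}=2\bar qr_j^{-2}h_{j,k+2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:gradU}, the variation of $U\circ\phi_j$ is $V\circ\phi_j+2\omega_j\sigma_j+4e_jr_j^{-1}\Re(\bar qw\dot\phi_j)$, where
\[
V(z)=\frac2\pi\sum_l\epsilon_l\int_0^{2\pi}\log|z-\phi_l|\,\sigma_l\,d\theta .
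\]
Use $J(\zeta)-J(\zeta')=(\zeta-\zeta')(1-q/(\zeta\zeta'))$ and expand the logarithms of both factors. For $z=J(e^{\xi+i\theta})$ and $\xi_l=\log r_l$ we find, up to a function of $\xi$ alone,
\begin{equation}\label{E:V}
V=-\sum_l\epsilon_l\sum_{k\ge1}\frac2k\Re\Big\{\Big(e^{-k|\xi-\xi_l|}\sigma_{l,k}+q^ke^{-k(\xi+\xi_l)}\overline{\sigma_{l,k}}\Big)e^{-ik\theta}\Big\}.
\end{equation}
Reading off Fourier coefficients at $\xi=\xi_j$ gives \eqref{E:linE} and the formula for $S_{j,k}$. Finally, $\sigma_j=\Re\big((1-\bar qr_j^{-2}w^2)\sum_kh_{j,k}w^{-k}\big)$.
\end{proof}

\subsection{The terms in $\mu^2$, $\beta$ and $x$}
To first order in $(q,s)$, equations \eqref{E:N} and \eqref{E:LS} give
\begin{equation}\label{E:lin}
v_{1,2}=\frac{b^2+\mu}{b^2-\mu}\,q,\qquad f=\frac{2\mu^2}{b^2-\mu}\,q,\qquad g=\frac2n\,\frac{\delta_n^2-b^{2n}-n^2\mu^2}{\delta_n+b^n+n\mu}\,s .
\end{equation}
By \eqref{E:ident}, the coefficient of $s$ is $-(n-2)db^{-1}\beta-nB^{-1}\mu^2$ to leading order.

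Now let $\mu=\beta=0$. We shall use the following observation twice. Suppose that $v=O(\tau)$ and $F(v)=O(\tau^3)$. Then the point of $\cM$ with the same $v_{2,2},v_{2,n}$ is $v+O(\tau^3)$. The values of $f$ and $g$ at the two points differ by $O(\tau^4)$, because $f$ and $g$, as functions on $\mathbf X$, have zero differential at $v=0$.

Applying this to \eqref{E:FE}, we find that at $s=0$
\begin{equation}\label{E:fx}
v=E_q+O(|q|^3),\qquad f=(e_1-e_2)q+O(|q|^4)=-\frac L2xq+O(|q|^4),\qquad g=O(|q|^4).
\end{equation}
Differentiate along $\cM$ in a direction $\dot s$ at this point. Formula \eqref{E:linE} holds with an error $O(|q|^3)$, and for $k=n$ its last two terms are also $O(|q|^3)$. The two rows of $N_n$ add up to zero, and $\hat\sigma_n=(\dot s,-\dot s)^t+O(|q|)$. Hence
\begin{equation}\label{E:gx}
\dot g=xd(b^{-2}-b^{-4})\dot s+O(|q|^3)=-Lx\dot s+O(|q|^3).
\end{equation}

\subsection{The $n$-fold direction}
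Keep $\mu=\beta=0$. For real $s$, take
\[
\phi_j=r_jw\big(1+\gamma_jw^{-n}+\nu_jw^{-2n}\big),\qquad \gamma_1=s,\quad\gamma_2=-s/b^2,
\]
with real $\nu_j=O(s^2)$. In this subsection all expansions hold up to $O(s^4)$. The residues in \eqref{E:moments} are
\begin{gather*}
\ell_{j,n}=r_j^{2-n}\gamma_j\big(1-(2n-1)\nu_j\big),\qquad \ell_{j,2n}=r_j^{2-2n}\nu_j,\qquad m_0=b^2\big(1-(n-1)\gamma_2^2\big),\\
m_n=b^2B\gamma_2\big(1-(n-1)\nu_2-\tbinom n2\gamma_2^2\big),\qquad m_{2n}=b^2B^2(\nu_2+n\gamma_2^2).
\end{gather*}
Insert them in \eqref{E:UG}, and use $n\lambda-1=B+nb^2$ and $n(1-\lambda)=1+B$. This gives
\begin{align*}
2nF_{1,2n}&=(1+2B)\nu_1+b^2B^2\nu_2+nb^2(\gamma_1-B\gamma_2)^2,\\
2nF_{2,2n}&=-B^2\nu_1-(1+2B)b^2\nu_2,\\
nF_{1,n}&=(B+nb^2)\gamma_1\nu_1-(n-1)b^2B\gamma_2\nu_2-\tbinom n2\big(\gamma_1^3-2b^2\gamma_1\gamma_2^2+b^2B\gamma_2^3\big),\\
nF_{2,n}&=\big((2n-1)B\gamma_1-nB^2\gamma_2\big)\nu_1-B(n\gamma_1+b^2\gamma_2)\nu_2+\tbinom n2(b^2\gamma_2-B\gamma_1)\gamma_2^2 .
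\end{align*}
All other modes are $O(s^3)$. Choose $\nu_1,\nu_2$ so that the first two right-hand sides vanish. Then $F=O(s^3)$ and
\[
\nu_1=-\frac{n(b^2+B)^2(1+2B)}{b^2(1+B)^2(1+2B-B^2)}\,s^2 .
\]
In the sum of the last two lines $\nu_2$ cancels. By the observation above and \eqref{E:ident}, on $\cM\cap\{q=0\}$ we have
\begin{equation}\label{E:gy}
g=\frac{(b^2+B)^2}{b^2}s\nu_1-\frac{n-1}2Ls^3=-Lc_2s^3 .
\end{equation}

\begin{proof}[Proof of \eqref{E:A} and \eqref{E:B}]
At $q=s=0$ the matrix in \eqref{E:grad} is diagonal, by equivariance. So \eqref{E:lin} proves both formulas at $q=s=0$.

Give weight $1$ to $q,s,\mu$ and weight $2$ to $\beta$. If $n=4$, then $\cK(0)=0$ by \eqref{E:grad} and \eqref{E:fx}. Hence, for every $n$, the gradient of $W$ has no terms of weight less than $3$. By \eqref{E:grad}, its terms of weight $3$ are those of $(f,g)$. Now \eqref{E:fx}, \eqref{E:gx} and \eqref{E:gy} give $\p_x\cA=-L/2$, $\p_x\cB=L$ and $\p_y\cB=Lc_2$ at the origin.

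The last coefficient follows from $\p_y\p_x\cW=\p_x\p_y\cW$. These derivatives are taken at fixed $(\lambda,\chi)$, where $\p_x\beta=(b^{-2}-b^2)/(2b)$ by \eqref{E:chi}. The function $\cA$ has no term linear in $\mu$ or $\beta$, and $\cB$ has none in $\mu$. So at the origin
\[
\p_y\cA=-L-\frac{(n-2)d}b\cdot\frac{b^{-2}-b^2}{2b}=-Lc_1 .
\]
Since $X=O(\rho^3)$, the remainders are as stated.
\end{proof}

\section{Higher-order terms: the resonant coefficient}\label{S:Higher}

\subsection{Proof of Theorem \ref{T:conj}}
Let $n=2p$. For real coefficients, the functional \eqref{E:G}, which is the one used in \cite{WXZ}, equals $\sum_kkF_{j,k}\Im\overline w^k$. The reduction in \cite{WXZ} is \eqref{E:LS} with $v_{2,2}=bt$ and $s=abt$. There the reduced functional is divided by $t$, and $Q_2$ takes its component along $-2^{-1/2}(1,1)^t\Im\overline w^{2p}$. Thus
\begin{equation}\label{E:Rp}
\mathcal R_p(\mu,t)=-\sqrt2\,p\,\frac gt\qquad\text{at }\ v_{2,2}=bt,\ \ s=\beta=0,
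\end{equation}
and Theorem \ref{T:conj} is contained in the next statement.

\begin{proposition}\label{P:res}
Let $n=2p$. On $\cM\cap\{s=0\}$, with $q_2=v_{2,2}$ real,
\[
g=\frac{2\mu^2}{b^2}q_2^p+O(|q_2|^p\rho^2\rho_*),\qquad v_{1,n}=O(|q_2|^p\rho^2).
\]
The same holds with $q$ in place of $q_2$.
\end{proposition}

\begin{proof}
At first let $q_1,q_2$ be independent real parameters, and put $\eta=q_1-q_2$. By \eqref{E:ell}, the only part of $F(E(q_1,q_2))$ that contains modes other than $2$ comes from the term $-2m_0\Re Y(\phi_1(w),q_2)$ on $\Gamma_1$. At fixed $z$ we have $\p_q\zeta=-1/(\zeta-q/\zeta)$, so
\[
\p_qY=-\frac1{2\zeta^2},\qquad \p_q^2Y=-\frac{\zeta^{-4}}{1-q\zeta^{-2}} .
\]
Expand $Y(\phi_1(w),q_2)$ about $q_2=q_1$, where $\zeta=w$. Apart from the mode $2$,
\begin{equation}\label{E:two}
F_1\big(E(q_1,q_2)\big)=\frac{m_0\eta^2}2\sum_{k\ge2}q_1^{k-2}w^{-2k}+O(\eta^3),\qquad F_2\big(E(q_1,q_2)\big)=0 .
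\end{equation}

Now solve all the equations \eqref{E:LS} except the one for the mode $2$, in the form $v=E(q_1,q_2)+h$ with $\hat h_2=0$ and $h_{2,n}=0$. The implicit function theorem gives an analytic solution, and by \eqref{E:two} both $h$ and $g$ are $O(\eta^2)$. So $h=\eta^2\tilde h$ and $g=\eta^2T$, with $\tilde h$ and $T$ analytic in $(q_1,q_2,\mu,\beta)$.

The same construction applies to complex $q_1,q_2$ and is equivariant. Hence $\hat h_{2k}$ and $g$ vanish at $q_1=q_2=0$ to orders at least $k$ and $p$. It follows that $\tilde h_{j,2k}$ and $T$ vanish there to orders at least $k-2$ and $p-2$.

On the diagonal $q_1=q_2$, formula \eqref{E:two} gives $T=\frac12m_0q_2^{p-2}+\dot g$, where $\dot g$ is the variation of $g$ at $E_{q_2}$ in the direction $\tilde h$. The sum of the two rows of $N_n$ is $O(|\mu|+|\beta|)$. So \eqref{E:linE} and \eqref{E:tri} give $\dot g=O(|q_2|^{p-2}\rho_*)$.

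Finally impose the remaining equation. By \eqref{E:lin} and equivariance, $\eta=q_2\big(2\mu/b^2+O(\rho^2)\big)$. In particular $\eta=O(|q_2|\rho)$, and therefore $T=\frac12b^2q_2^{p-2}(1+O(\rho_*))$. Multiplying by $\eta^2$ gives the formula for $g$. Likewise $v_{1,n}=\eta^2\tilde h_{1,n}=O(|q_2|^p\rho^2)$. The last assertion holds because $q=q_2(1+O(x))$ at $s=0$.
\end{proof}

\subsection{The tangent direction along the ellipses}
Let $n\ge3$ be arbitrary again. Fix $\lambda=(1+b_n^2)/2$ and $\chi=b_n^2$, and let $q$ be complex and $s$ real. A dot now denotes $\p_s$ at $s=0$, and $\sigma$ is the corresponding density in \eqref{E:dW}. We write $\equiv$ for equality of power series in $q,\bar q$ modulo multiples of $x=q\bar q$.

\begin{lemma}\label{L:tan}
At $s=0$ we have $\mu\equiv\beta\equiv0$, $\kappa\equiv1$, $v\equiv E_q$ and $F\equiv0$. Moreover $\dot f\equiv0$ and
\[
\sigma_j\equiv\epsilon_j\cos n\theta+O(|q|^n),\qquad \dot g\equiv-\frac1n(1+B^{-1})^2q^n+O(|q|^{2n}).
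\]
\end{lemma}

\begin{proof}
At $s=0$ the invariants $\mu,\beta,\kappa$ are functions of $x$, and $v_{2,2}\equiv q$. So $e_j\equiv0$, and $F(E_q)\equiv0$ by \eqref{E:FE}. The linearization of \eqref{E:LS} is invertible, hence $v\equiv E_q$. Consequently \eqref{E:linE} holds modulo $x$, without the terms containing $x$ or $e_j$.

For $k\ne2,n$, the equation $\hat F_k=0$ and the invertibility of $N_k$ give $\hat\sigma_k\equiv0$. Since $q$ and $|\kappa D_2|$ are fixed, so is $\int_{\kappa D_2}z^2\,dA$. Therefore
\[
0\equiv\frac1\pi\int_0^{2\pi}\phi_2^2\,\sigma_2\,d\theta\equiv b^2\sigma_{2,2}+b^{-2}q^2\overline{\sigma_{2,2}} .
\]
Thus $\sigma_{2,2}\equiv0$. The equation $F_{1,2}+F_{2,2}=0$ then gives $\sigma_{1,2}\equiv0$, and so $\dot f\equiv0$.

Iterating \eqref{E:tri}, we get $-1\equiv h_{2,n}\equiv\sum_{l\ge0}(\bar q/b^2)^l\sigma_{2,n+2l}\equiv\sigma_{2,n}$. For $k=n$, the difference of the two rows of \eqref{E:linE} vanishes, which gives $\sigma_{1,n}\equiv1+O(|q|^n)$. Their sum gives $\dot g$.
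\end{proof}

\begin{proof}[Proof of \eqref{E:K} for odd $n$]
We have $\p_{\bar s}W=-s\cB+q^n\bar s\cK$. Its derivative along real $s$ at $s=0$ is $\equiv q^n\cK(0)$. By \eqref{E:grad} and Lemma \ref{L:tan}, it is also $\equiv\dot g+O(|q|^{n+1})$. Compare the coefficients of $q^n$.
\end{proof}

\subsection{The third variation}
It remains to treat even $n$.

\begin{proof}[Proof of \eqref{E:K} for $n=2p$]
{\bf Step 1. The value at $s=0$.}
In this step $\mu,\beta$ are arbitrary and $q$ is real. Differentiating along real $s$ in \eqref{E:dW} gives
\[
q^p\cK=\kappa^4\big[f(\sigma_{1,2}+\sigma_{2,2})+g(\sigma_{1,n}-\sigma_{2,n})\big].
\]
By equivariance, $\sigma_{j,2}$ is $q^{p-1}$ times an analytic function of $(x,\mu,\beta)$. By Lemma \ref{L:tan} this function vanishes at the origin. Also $f=O(|q|\rho^2)$ and $\sigma_{1,n}-\sigma_{2,n}=2+O(\rho_*)$. Proposition \ref{P:res} now yields $\cK=4b^{-2}\mu^2+O(\rho^2\rho_*)$ at $s=0$.

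In particular $\cK$ has no term linear in $\mu$ or $\beta$, and it is enough to prove that $\p_y\p_X\cW=c_3$ at the origin. In the setting of Lemma \ref{L:tan},
\begin{equation}\label{E:W3}
\p_s^3W|_{s=0}\equiv6\,\p_y\p_X\cW(0)\,\Re q^p+O(|q|^{3p}).
\end{equation}
To compute this Taylor coefficient we may replace $v$ by a Taylor polynomial of high order. All the curves are then analytic.

\smallskip
{\bf Step 2. Reduction to a cubic form.}
In the coordinates $z=J(e^{\xi+i\theta})$ we have $dA=\Lambda\,d\xi\,d\theta$, where
\[
\Lambda=e^{2\xi}+xe^{-2\xi}-2\Re(qe^{-2i\theta}).
\]
Near the $j$-th ellipse of $E_q$ put $I=\int_{\xi_j}^\xi\Lambda\,d\xi'$, so that $dA=dI\,d\theta$. Regard $\cH$ as a function of a pair of graphs $I=\Sigma_j(\theta)$. Its first two variations are
\begin{equation}\label{E:H12}
\cH'[\tau]=\frac1\pi\sum_j\epsilon_j\int U\tau_j\,d\theta,\qquad \cH''[\sigma,\tau]=\frac1\pi\sum_j\epsilon_j\int(U_I\sigma_j+V)\tau_j\,d\theta,
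\end{equation}
where $V$ is the single layer potential of $\sigma$, as in Lemma \ref{L:lin}. Let $\langle\cdot\rangle$ denote the mean of the two one-sided limits on a curve. Then
\begin{equation}\label{E:H3}
\cH'''[\sigma,\sigma,\sigma]=\frac1\pi\sum_j\epsilon_j\int\big(\langle U_{II}\rangle\sigma_j^3+3\langle V_I\rangle\sigma_j^2\big)\,d\theta .
\end{equation}
Indeed, $U$ is $C^1$, and the variation of $U_I$ on the moving curve is $U_{II}\sigma_j+V_I$, computed from either side. The term $\sum_j\epsilon_j\int V\sigma_j\,d\theta$ is a symmetric double integral of the logarithmic kernel. By the Plemelj formula, its variation is $2\sum_j\epsilon_j\int\langle V_I\rangle\sigma_j^2\,d\theta$.

The boundary of $\kappa D$ is a pair of graphs with $\Sigma\equiv0$ and $\p_s\Sigma\equiv\sigma$ at $s=0$. The means of $\Sigma_j$ do not depend on $s$. For $\tau$ of mean zero, \eqref{E:H12} and Lemma \ref{L:tan} give $\cH'[\tau]\equiv0$ and $\cH''[\sigma,\tau]\equiv O(|q|^n)$, because $U_I\sigma_j+V\equiv\mathrm{const}+2\Re\dot F_j$. By the chain rule, modulo $x$ and $O(|q|^n)$, the left side of \eqref{E:W3} equals \eqref{E:H3} evaluated at $E_q$ with $\sigma_j=\epsilon_j\cos n\theta$.

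\smallskip
{\bf Step 3. Evaluation.}
On the $j$-th ellipse we have $U_{\theta\theta}\equiv0$ and $U_\xi\equiv\epsilon_jd\Lambda$, by \eqref{E:FE} and \eqref{E:gradU}. Also $\Lambda_\xi\equiv2r_j^2$, and $\langle U_{\xi\xi}+U_{\theta\theta}\rangle=\Lambda\langle\Delta U\rangle=(4\lambda-2)\Lambda=2b^2\Lambda$. Together with \eqref{E:V}, this gives
\[
\langle U_{II}\rangle=\frac{\langle U_{\xi\xi}\rangle}{\Lambda^2}-\frac{U_\xi\Lambda_\xi}{\Lambda^3}\equiv\frac{2b^2}\Lambda-\frac{2\epsilon_jr_j^2d}{\Lambda^2},\qquad \langle V_I\rangle=\frac{2\epsilon_jB\cos n\theta}\Lambda+O(|q|^n).
\]
On this ellipse $\Lambda=r_j^2|1-a_j|^2$ with $a_j=qr_j^{-2}e^{-2i\theta}$. Hence
\[
\frac{r_j^2}\Lambda\equiv1+2\Re\sum_{k\ge1}a_j^k,\qquad \frac{r_j^4}{\Lambda^2}\equiv1+2\Re\sum_{k\ge1}(k+1)a_j^k .
\]
When these are integrated against $\cos^3n\theta$, only $k=p$ and $k=3p$ contribute, and $\frac1\pi\int2\Re(a_j^p)\cos^3n\theta\,d\theta=\frac32r_j^{-n}\Re q^p$. Therefore
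\[
\cH'''[\sigma,\sigma,\sigma]\equiv3\Re q^p\sum_jr_j^{-n-2}\big(b^2+3B-\epsilon_j(p+1)d\big)+O(|q|^n).
\]
Since $pd=1+B$, the bracket equals $2(B-d)$ for $j=1$ and $2(1+2B)$ for $j=2$. Comparison with \eqref{E:W3} gives
\[
\p_y\p_X\cW(0)=B-d+\frac{1+2B}{b^2B}=c_3 .
\]
This number is positive, because the last fraction exceeds $1$ and $d<1$. The proof of Proposition \ref{P:key} is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} A.~L. Bertozzi and P. Constantin, Global regularity for vortex patches, \emph{Comm. Math. Phys.} 152 (1993), 19--28.

\bibitem{Bur} J. Burbea, Motions of vortex patches, \emph{Lett. Math. Phys.} 6 (1982), 1--16.

\bibitem{CCG} A. Castro, D. C\'ordoba and J. G\'omez-Serrano, Uniformly rotating analytic global patch solutions for active scalars, \emph{Ann. PDE} 2 (2016), no.~1.

\bibitem{Che} J.-Y. Chemin, Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels, \emph{Ann. Sci. \'Ecole Norm. Sup.} 26 (1993), 517--542.

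\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz, Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} 8 (1971), 321--340.

\bibitem{HHMV} F. de la Hoz, T. Hmidi, J. Mateu and J. Verdera, Doubly connected V-states for the planar Euler equations, \emph{SIAM J. Math. Anal.} 48 (2016), 1892--1928.

\bibitem{DL} D.~G. Dritschel and B. Legras, The elliptical model of two-dimensional vortex dynamics. II: Disturbance equations, \emph{Phys. Fluids A} 3 (1991), 855.

\bibitem{GSS} M. Golubitsky, I. Stewart and D.~G. Schaeffer, \emph{Singularities and Groups in Bifurcation Theory, Vol. II}, Springer, New York, 1988.

\bibitem{HMW} Z. Hassainia, N. Masmoudi and M.~H. Wheeler, Global bifurcation of rotating vortex patches, \emph{Comm. Pure Appl. Math.} 73 (2020), 1933--1980.

\bibitem{HMK} T. Hmidi and J. Mateu, Bifurcation of rotating patches from Kirchhoff vortices, \emph{Discrete Contin. Dyn. Syst.} 36 (2016), 5401--5422.

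\bibitem{HM} T. Hmidi and J. Mateu, Degenerate bifurcation of the rotating patches, \emph{Adv. Math.} 302 (2016), 799--850.

\bibitem{HMV13} T. Hmidi, J. Mateu and J. Verdera, Boundary regularity of rotating vortex patches, \emph{Arch. Ration. Mech. Anal.} 209 (2013), 171--208.

\bibitem{HMV15} T. Hmidi, J. Mateu and J. Verdera, On rotating doubly connected vortices, \emph{J. Differential Equations} 258 (2015), 1395--1429.

\bibitem{HR} T. Hmidi and C. Renault, Existence of small loops in a bifurcation diagram near degenerate eigenvalues, \emph{Nonlinearity} 30 (2017), 3821--3852.

\bibitem{Hu} Y. Huang, On the rigidity of uniformly rotating vortex patch near the Rankine vortex, \emph{Nonlinearity} 38 (2025); arXiv:2312.12711.

\bibitem{Love} A.~E.~H. Love, On the stability of certain vortex motions, \emph{Proc. London Math. Soc.} 25 (1893), 18--42.

\bibitem{PF} L.~M. Polvani and G.~R. Flierl, Generalized Kirchhoff vortices, \emph{Phys. Fluids} 29 (1986), 2376--2379.

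\bibitem{WXZ} Y. Wang, X. Xu and M. Zhou, Degenerate bifurcation of two-fold doubly-connected uniformly rotating vortex patches, arXiv:2212.01869.

\bibitem{Yud} V.~I. Yudovich, Non-stationary flows of an ideal incompressible fluid, \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963), 1032--1066.

\end{thebibliography}

\end{document}
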